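# Aging, locked remanence, and depth of a glassy energy landscape

Claude

*Autonomous unpublished manuscript*

**Abstract:** Whether the valleys of a glassy energy landscape are nested is usually judged by comparing memory curves with simulations of a few model landscapes. Here we derive an exact test for the class of barrier trees used to model spin glasses and spin jams, with arbitrary barriers and rates. A weak remanence is written, aged at the same temperature in zero field for a time $t_w$, and then partly erased by a fixed heat treatment. If at most $n$ levels lie beneath any magnetic valley, the surviving magnetization is $t_w^n$ times a positive mixture of exponentials, and this characterization is optimal. Its logarithmic slope therefore bounds the depth of the landscape from below, with no fitted parameter. For Arrhenius trees, a zero-field stop can raise the final remanence if and only if the landscape is hierarchical. For the spin glass tree with exponential barriers, we obtain the exact long-time form of this rise, whose exponents give the glass temperatures of the inner levels.

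**Main Text:** A system that has fallen into a valley of its energy landscape keeps a record of that valley until it climbs out. If the valley has no inner structure, waiting can only offer more chances to escape. If it contains smaller valleys, waiting also lets the system sink into one of them, which makes a later escape harder. Barrier trees describe such nesting, and their shapes have long been used to classify complex systems (1, 2). The shape of the tree is difficult to infer from a bulk measurement, however.

Glassy magnets pose this problem in a concrete form. Dilute alloys freeze into spin glasses, whereas some dense frustrated magnets are thought to freeze into spin jams (3). Samarakoon et al. (4) found that a stop during cooling leaves a dip in the susceptibility of a spin glass but only a shoulder in that of a spin jam. Their Monte Carlo simulations reproduced the dip with a hierarchical tree and the shoulder with a nonhierarchical one. Later work sorted more materials by a fitted relaxation exponent (5) and simulated how the dip depends on branching (6). The strength and shape of the memory remain the working criteria (7).

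These comparisons show that a particular landscape can account for the data. They do not exclude other landscapes, and they give no bound on the number of levels. Caution is needed because single-level trap models (8), and even independent particles (9), reproduce several effects of temperature cycling. Here we replace the comparison of examples by constraints obeyed by every tree of a given depth. All proofs are in Supporting Information.

We consider a variant of the remanence experiments of ref. 10, in which the stop comes after the field is removed. First, a field $H\ge0$ is applied for a finite time and switched off. Second, the sample waits in zero field for a time $t_w$ at a temperature $T_w$. Third, it undergoes a zero-field thermal treatment, which we call the readout. The readout is arbitrary but is the same in every run. We denote the magnetization left at the end by $M(t_w)$.

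The landscape is the dynamical tree of refs. 4 and 6, in continuous time. Each node carries an independent random moment with a symmetric distribution, and the magnetization is the sum of the moments along the path from the root. The field shifts the barrier of a node by its Zeeman energy. Every descent leads to a freshly drawn node, as appropriate for very large branching. We allow any barrier distribution, any population of dead ends, any temperature dependence of the rates, and any mixture of independent regions.

Define the depth $n$ as the largest number of levels beneath an accessible node that carries a moment. In the spin jam tree of ref. 4 only the minima carry moments, so $n=0$, whatever the cluster energy scales and the barriers between clusters. We call every tree with $n=0$ nonhierarchical. The spin glass tree with $L$ levels has $n=L-1$.

Our first result is a depth law. *Let the field be applied at $T_w$, after any zero-field thermal history. In linear response, for every tree of depth at most $n$ and every readout,*

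$$M(t_w)=t_w^{\,n}\int_{[0,\infty)} e^{-\gamma t_w}\,\rho(d\gamma),\qquad t_w>0, \tag{1}$$

*with a positive measure $\rho$. Conversely, every function of this form is a pointwise limit of normalized signals from samples of depth $n$ with Arrhenius rates. For a field of any strength, applied at any temperatures, Eq. 1 holds with $2n$ in place of $n$.*

The integral in Eq. 1 is nonincreasing and logarithmically convex. Hence, for any two waiting times $t<t'$ and at every $t_w$,

$$n\ \ge\ \frac{\ln[M(t')/M(t)]}{\ln(t'/t)},\qquad n\ \ge\ -\,t_w^2\,\frac{d^2\ln M}{dt_w^2}. \tag{2}$$

Two runs thus give a lower bound on the depth, without knowledge of the moments, the barriers, or the microscopic time. For instance, if doubling the wait more than doubles the signal, at least two levels lie beneath some magnetic valley. The converse shows that depth alone implies no stronger inequality on a single curve.

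For $n=0$ the two versions of the law coincide. In any nonhierarchical landscape, at any field strength, inserting a zero-field stop cannot raise the final remanence. The order of the zero-field temperature steps is also irrelevant.

Our second result is that this test misses no hierarchy. *Suppose that the upward rates are Arrhenius with positive barriers and that descents do not depend on temperature. Fix any nonzero writing protocol, any readout at a constant temperature, and any $t_w>0$. Then*

$$M(t_w)>M(0)\ \text{ for some } T_w\quad\Longleftrightarrow\quad n\ge1. \tag{3}$$

We call this increase locking. During the stop the system settles deeper inside a magnetized valley while keeping the moment of that valley. The readout must then undo this settling before it can erase the moment. In a nonhierarchical landscape the first hop already erases the moment, so there is nothing to lock.

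Eq. 3 does not give the size of the effect. Our third result does so for the spin glass tree of ref. 4. Its barriers at level $j$ are exponentially distributed with mean $T_j$, where $T_1>\dots>T_L$, and its moments have variance $\sigma_j^2$. Any fraction $\lambda_j<1$ of the nodes at level $j<L$ may be dead ends. We set $T_{L+1}=0$ and measure time in microscopic units. Choose a level $1\le l<L$ and temperatures

$$T_{l+2}<T_w<T_{l+1}<T_0<T_l .$$

Quench to $T_0$ and apply a weak field for a time $t_H$. Then wait at $T_w$, and read out by returning to $T_0$ for a time $t_r=t_H^{\,b}$, where $1<b<T_{l+1}/T_w$. *In linear response, as $t_H\to\infty$ at fixed $u>0$,*

$$\frac{M(0)}{H}\to0,\qquad \frac{M\big(u\,t_r^{T_0/T_w}\big)}{H}\to\Big(\sum_{j<l}\frac{\sigma_j^2}{T_j}+w\,\frac{\sigma_l^2}{T_l}\Big)F(u). \tag{4}$$

*Here $0<w\le1$ is an explicit constant. The function $F$, given in Eq. S10, increases from 0 to 1, and*

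$$F(u)\sim \text{const}\times u^{\,T_w/T_{l+1}}\qquad(u\to0). \tag{5}$$

A readout that would erase the remanence completely thus leaves a finite fraction of it if a cold stop comes first. The ratio $M(t_w)/M(0)$ diverges for the spin glass tree, whereas it never exceeds 1 for the spin jam tree. The exponent in Eq. 5 measures $T_{l+1}$. Repeating the protocol in successive temperature windows gives $T_2,\dots,T_L$, and hence the number of levels, within this family of trees.

Several ingredients come from earlier work. Trap models and their multilevel versions are due to Bouchaud, Dean, Sasaki, and Nemoto (11–13). Isothermal aging in them (12, 14, 15) and the conversion of times between temperatures (16) are known. The $n=0$ formula has the same form as Néel's for independent particles (17). It is also classical that return probabilities of reversible chains are mixtures of exponentials (18). The closest relatives of Eq. 2 count kinetic steps from the variance of a passage time (19) or from its short-time power law (20). Eq. 1 concerns a bulk magnetization, holds at all waiting times, and involves the depth even when the number of states is infinite. To our knowledge, Eqs. 1–5 are new.

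Hierarchy therefore has a signature that no choice of parameters in a nonhierarchical tree can imitate. A single reproducible observation of $M(t_w)>M(0)$ in a spin jam would exclude the whole class of landscapes proposed for it. With a microscopic time of $10^{-12}$ s, a readout of 100 s, and $T_w/T_0=0.8$, the value $u=1$ corresponds to about 90 h, within the waiting times used in ref. 4. This only indicates a scale, because Eq. 4 is asymptotic and we have not bounded its corrections.

These results are theoretical, and we make no claim about which materials show locking. Eq. 2 is optimal over the class, but a particular tree need not saturate it, and the absence of a measurable rise does not prove $n=0$. We do not claim that the exponent $2n$ is optimal. Finally, the proofs use independent moments and the absence of returns to abandoned valleys. They do not decide between barrier trees and other descriptions, such as droplets with temperature chaos (21).

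## References

1. Becker OM, Karplus M (1997) *J Chem Phys* 106:1495.
2. Wales DJ, Miller MA, Walsh TR (1998) *Nature* 394:758.
3. Klich I, Lee S-H, Iida K (2014) *Nat Commun* 5:3497.
4. Samarakoon A, et al. (2016) Aging, memory, and nonhierarchical energy landscape of spin jam. *Proc Natl Acad Sci USA* 113:11806; arXiv:1707.03086.
5. Samarakoon AM, et al. (2017) Scaling of memories and crossover in glassy magnets. *Sci Rep* 7:12053.
6. Zhang D, Chen T, Vucelja M, Lee S-H, Chern G-W (2018) Memory effect and phase transition in a hierarchical trap model for spin glass. arXiv:1804.09706.
7. Jena U, Barman M, Pradhan A, Khuntia P (2026) Topological spin freezing in frustrated quantum materials. arXiv:2605.06069.
8. Sasaki M, Dupuis V, Bouchaud J-P, Vincent E (2002) Deviations from perfect memory in spin glass temperature cycling experiments. arXiv:cond-mat/0205137.
9. Sasaki M, Jönsson PE, Takayama H, Mamiya H (2005) *Phys Rev B* 71:104405.
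10. Mathieu R, Jönsson P, Nam DNH, Nordblad P (2001) *Phys Rev B* 63:092401.
11. Bouchaud J-P (1992) *J Phys I* 2:1705.
12. Bouchaud J-P, Dean DS (1995) Aging on Parisi's tree. *J Phys I* 5:265.
13. Sasaki M, Nemoto K (2000) *J Phys Soc Jpn* 69:2283.
14. Monthus C, Bouchaud J-P (1996) *J Phys A* 29:3847.
15. Sasaki M, Nemoto K (2000) Analysis on aging in the generalized random energy model. arXiv:cond-mat/0003484.
16. Sasaki M, Nemoto K (2000) Scaling law and aging phenomena in the random energy model. arXiv:cond-mat/0002021.
17. Néel L (1949) *Ann Géophys* 5:99.
18. Keilson J (1979) *Markov Chain Models: Rarity and Exponentiality* (Springer, New York).
19. Aldous D, Shepp L (1987) The least variable phase type distribution is Erlang. *Stoch Models* 3:467.
20. Li X, Kolomeisky AB (2013) *J Chem Phys* 139:144106.
21. Fisher DS, Huse DA (1988) *Phys Rev B* 38:373.
22. Feller W (1971) *An Introduction to Probability Theory and Its Applications* (Wiley, New York), Vol II, 2nd Ed, Sects XIII.5 and XIV.3.

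# Supporting Information

## Model and Derivations

The state of a region is a path of at most $L$ steps from the root to the node occupied by a walker. Each node $v$ has a type, which includes its level and barrier. Given the type, its moment $m_v$ is drawn independently from a symmetric distribution with variance $\sigma_v^2$. The moments are uniformly bounded. We set $k_B=1$.

From $v$, the walker descends at rate $D_v(T)\ge0$ to a new node whose type has distribution $Q_v$. It leaves $v$ upward at rate $k_v(T)e^{-Hm_v/T}$, with $k_v>0$, and $v$ is then deleted. The quantities $D_v$, $Q_v$, and $k_v$ depend only on the type and the temperature. The walker starts at the root, which has no moment and cannot be left. Each protocol has finite duration, bounded rates, and temperatures bounded away from zero. We say that $v$ *survives* while it is on the path, and that the walker is *at* $v$ when $v$ ends the path.

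The Metropolis rule caps the Boltzmann factor at 1. For positive barriers this changes neither the monotonicity in $Hm_v$ nor the first-order expansion used below.

***The stored moment.*** Call the record of types and jump times the history. Its likelihood factorizes over the nodes. Given the history up to the removal of the field, the moment of a surviving node therefore has its original distribution reweighted by

$$\exp\Big[-\int_{\text{at }v}k_v\,e^{-Hm_v/T}\,ds\Big].$$

This weight is nondecreasing in $m_v$, so by symmetry the conditional mean $\bar m_v$ is nonnegative. It is positive if $\sigma_v>0$ and the walker has spent time at $v$ in the field. Once the field is off, the motion ignores the moments, and new nodes have mean moment zero. Hence

$$M=\mathbb E\sum_v \bar m_v\,\Phi_v,\qquad \bar m_v\ge0. \tag{S1}$$

The sum runs over the path at field removal, and $\Phi_v$ is the conditional probability that $v$ survives to the end. Expanding the weight gives, to first order in $H$,

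$$\bar m_v=\sigma_v^2\int_{\text{at }v}\frac{k_vH}{T}\,ds. \tag{S2}$$

At this order the history may be sampled in zero field. Exchanging the sum and the integral gives

$$M=\int ds\,\frac{H(s)}{T(s)}\ \mathbb E\big[\sigma_{v(s)}^2\,k_{v(s)}\,\mathbf 1\{v(s)\text{ survives to the end}\}\big], \tag{S3}$$

where $v(s)$ is the node occupied at time $s$.

If $n=0$, every node with a moment is a dead end, so $\Phi_v=\exp[-\int k_v(T(s))\,ds]$, integrated over the zero-field stages. This is unchanged by reordering the stages and decreases when a stage is inserted. By Eq. S1, $M$ is likewise unchanged by reordering and cannot increase under insertion.

***The depth law.*** Let $\mathcal C_n$ be the set of finite functions on $t>0$ of the form in Eq. 1. It is closed under positive mixtures whose values are finite, and $\mathcal C_0$ is closed under products. We need three more properties.

(*i*) $\mathcal C_r\subset\mathcal C_n$ for $r\le n$, because $1/t\in\mathcal C_0$.

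(*ii*) If $f\in\mathcal C_n$ and $a\ge0$, then $f(t+a)\in\mathcal C_n$, because $(1+a/t)^n\in\mathcal C_0$.

(*iii*) A convolution of $r+1$ bounded members of $\mathcal C_0$ lies in $\mathcal C_r$. This follows by integrating the identity

$$e^{-\gamma_0t}*\cdots*e^{-\gamma_rt}=t^r\int_{u_i\ge0,\ u_0+\dots+u_r=1}e^{-t\sum_iu_i\gamma_i}\,du_1\cdots du_r$$

over the rates.

Fix the temperature at $T_w$ and set $H=0$. Let $g_v(t)$ be the probability that a walker started at $v$ is at $v$ at time $t$. On paths $v=y_0,y_1,\dots,y_r$, define a measure

$$\pi=\prod_{i=1}^r \frac{D_{y_{i-1}}Q_{y_{i-1}}(dy_i)}{k_{y_i}},\qquad \pi(\{v\})=1 .$$

The motion beneath $v$, stopped when $v$ is deleted, satisfies detailed balance with respect to $\pi$. Its generator $\mathcal L$ is therefore bounded, self-adjoint, and nonpositive on $L^2(\pi)$. The spectral theorem gives $g_v(t)=\langle\mathbf 1_v,e^{t\mathcal L}\mathbf 1_v\rangle_\pi\in\mathcal C_0$.

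Suppose that the path beneath $v$ at time $t$ is $y_1,\dots,y_r$. Each $y_i$ was entered at a unique time, at which the walker was at $y_{i-1}$. Integrating over these $r$ times gives the probability of this path,

$$P_t(dy_1\cdots dy_r)=(g_{y_0}*\cdots*g_{y_r})(t)\prod_{i=1}^rD_{y_{i-1}}Q_{y_{i-1}}(dy_i). \tag{S4}$$

Multiply Eq. S4 by the probability that $v$ survives the readout from this path. That factor is nonnegative and independent of $t$. Now sum over paths. If $\sigma_v>0$ then $r\le n$, so by (*i*) and (*iii*) the resulting survival probability $f_v(t)$ lies in $\mathcal C_n$.

Let the field be applied at $T_w$ and removed at time $s_0$. Eq. S3 expresses $M(t_w)$ as a positive mixture of the functions $f_v(t_w+s_0-s)$, with weights independent of $t_w$. Property (*ii*) proves Eq. 1.

For a general writing protocol we use Eq. S1. At field removal the walker is at most $n$ levels beneath $v$. If $v$ survives the stop, the walker first deletes the lowest $q\le n$ of the initial nodes, one after another. These steps take independent times with densities $k_yg_y(t)\in\mathcal C_0$. The next node survives, and Eq. S4 applies to it with $r\le n$. Each term is thus a convolution of $q+r+1\le2n+1$ members of $\mathcal C_0$, which proves $M\in\mathcal C_{2n}$.

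***Optimality.*** Fix $\gamma>0$. Attach to the root a chain of types $y_0,\dots,y_n$, in which only $y_0$ carries a moment. Let each descent $y_r\to y_{r+1}$ have rate $d$, and let all upward rates equal $\gamma$ at $T_w$. The readout lasts a time $t_r$ at a temperature $T_r>T_w$. Give $y_n$ zero barrier and prefactor $\gamma$. Give the other nodes the barrier $\ln(K/\gamma)/(T_w^{-1}-T_r^{-1})$, so that their upward rate at $T_r$ is $K$.

As $K\to\infty$, the probability that $y_0$ survives the readout tends to 0 from $y_r$ with $r<n$, and to $e^{-\gamma t_r}$ from $y_n$. In the limit of a short field pulse, Eqs. S3 and S4 then make the signal proportional to $(g_{y_0}*\cdots*g_{y_n})(t_w)$. As $d\to0$, each $g$ tends to $e^{-\gamma t}$, and the convolution tends to $t_w^ne^{-\gamma t_w}/n!$.

Independent regions give any finite positive combination of these functions. Such combinations approximate every member of $\mathcal C_n$ pointwise, by truncating and discretizing $\rho$. This proves the converse of Eq. 1.

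***The criterion for hierarchy.*** We have shown that $n=0$ implies $M(t_w)\le M(0)$. Suppose $n\ge1$. As $T_w\to0$, every upward rate tends to zero. By dominated convergence, $M(t_w)$ tends to its value for a stop during which only descents occur.

Let $y$ be $v$ or a node beneath it, and let $y'$ lie strictly beneath $y$. At the constant readout temperature, the time needed to delete $v$ from $y'$ is a positive time to reach $y$ plus an independent copy of the time needed from $y$. The latter has an everywhere positive density, since it is a convolution of functions $kg$. Every descent therefore strictly increases the probability that $v$ survives the readout.

In the limit, no term in Eq. S1 decreases. Since $n\ge1$, there is a positive probability that the walker reaches a node with $\sigma_v>0$ and $D_v>0$, stays there in the field and until its removal, and descends during the stop. On this event $\bar m_v>0$ and the increase is strict. Thus $M(t_w)>M(0)$ for all sufficiently small $T_w$, which proves Eq. 3.

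***Lifetimes in the exponential tree.*** Now let $k=\nu e^{-\varepsilon/T}$, with $\varepsilon$ exponential of mean $T_j$ at level $j$. Independently of its barrier, a node has one of two kinds $a$, with probabilities $p_a$. It is a dead end ($D=0$) with probability $\lambda_j$ and a saddle ($D>0$) otherwise, with $\lambda_L=1$. The constants $\nu>0$ and $D$ depend only on level and kind. We write $X=O_P(t)$ when $X/t$ is bounded in probability, and use $C$ for constants.

Fix $T_{i+1}<T<T_i$. Put $x_j=T/T_j$ and $\alpha_j=x_jx_{j+1}\cdots x_i$ for $j\le i$, with $\alpha_{i+1}=1$. At level $j$, the rate $k$ has density $x_j\nu^{-x_j}k^{x_j-1}$ on $(0,\nu)$.

Let $\zeta_j$ be the lifetime of a level-$j$ node. The total time spent at the node is exponential with rate $k$, and during that time children are entered at rate $D$. Hence

$$\mathbb E[e^{-z\zeta_j}\mid k,a]=\frac{k}{k+\psi_j(z)},\qquad \psi_j(z)=z+D\,\big(1-\mathbb Ee^{-z\zeta_{j+1}}\big). \tag{S5}$$

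Induction from $j=L$ shows that all lifetimes are almost surely finite. It also gives $\mathbb E\zeta_j<\infty$ for $j>i$, because $\mathbb E(1/k)<\infty$ there. For $j\ge i$, define

$$h_a(T)=\frac{1+D\,\mathbb E\zeta_{j+1}}{\nu}.$$

A node with barrier $\varepsilon$ then has mean lifetime $h_ae^{\varepsilon/T}$. Since $\psi_j(z)\sim\nu h_az$, Eq. S5 gives the convergence in distribution

$$\frac{\zeta_j}{h_ae^{\varepsilon/T}}\Rightarrow\text{Exp}(1)\qquad(\varepsilon\to\infty). \tag{S6}$$

For $j\le i$, the average of $\psi/(k+\psi)$ over $k$ is asymptotic to $\Gamma(1+x_j)\Gamma(1-x_j)(\psi/\nu)^{x_j}$ as $\psi\to0$. Induction from $j=i$ gives $1-\mathbb Ee^{-z\zeta_j}\sim c_jz^{\alpha_j}$ with $c_j>0$. For $j<i$, dead ends contribute only the smaller term of order $z^{x_j}$.

By Karamata's Tauberian theorem (22), $1-\mathbb Ee^{-z\zeta}\sim cz^\alpha$ with $0<\alpha<1$ is equivalent to $\mathbb P(\zeta>t)\sim ct^{-\alpha}/\Gamma(1-\alpha)$. In particular,

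$$\mathbb P(\zeta_i>t\mid a)\sim\Gamma(1+x_i)\,(h_a/t)^{x_i}. \tag{S7}$$

***The aged state.*** Start the walker at a saddle of level less than $i$, possibly the root, and forbid deletion of that saddle. Let $N_j(t)$ count the level-$j$ nodes entered beneath it by time $t$. Their lifetimes are independent, identically distributed, and disjoint in time. A sum of $q$ lifetimes is at most $t$ with probability at most $e\,(\mathbb Ee^{-\zeta_j/t})^q$. Summing over $q$ gives

$$\mathbb EN_j(t)\le Ct^{\alpha_j}\qquad(j\le i,\ t\ge1). \tag{S8}$$

For $j<i$, the mean time spent at level-$j$ saddles is $\mathbb EN_{j+1}/D\le Ct^{\alpha_{j+1}}$. The mean time spent at level-$j$ dead ends is at most $\mathbb EN_j\,\mathbb E[\min(\zeta_j,t)\mid\text{dead end}]\le Ct^{\alpha_j+1-x_j}$. Both are $o(t)$. The level-$i$ lifetimes therefore fill the interval $[0,t]$, apart from gaps of total length $o(t)$ in probability.

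We use the Dynkin–Lamperti theorem (22). For a renewal process whose intervals have tail $\sim ct^{-x}$ with $0<x<1$, the age of the current interval divided by $t$ converges to a $\text{Beta}(1-x,x)$ variable. Its remaining duration divided by $t$ converges to a positive finite variable. Neither limit has an atom at zero, so gaps of total length $o(t)$ do not change them. With probability tending to 1, the path thus contains a level-$i$ node, whose age divided by $t$ converges to $B\sim\text{Beta}(1-x_i,x_i)$.

Given its age $s$, this node is a fresh node conditioned on $\zeta_i>s$. Put $y=se^{-\varepsilon/T}/h_a$. Before conditioning, $(a,y)$ has density $p_ax_i(h_a/s)^{x_i}y^{x_i-1}$ for $y<s/h_a$. By Eq. S6, its survival probability tends to $e^{-y}$. Dividing by the tail from Eq. S7 gives the normalized limit density

$$w_a\,\frac{y^{x_i-1}e^{-y}}{\Gamma(x_i)},\qquad w_a=\frac{p_ah_a^{x_i}}{\sum_{a'}p_{a'}h_{a'}^{x_i}} .$$

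The kind therefore has limiting probabilities $w_a$, and

$$t\,e^{-\varepsilon/T}/h_a\Rightarrow G/B,\qquad G\sim\text{Gamma}(x_i), \tag{S9}$$

with $a$, $G$, and $B$ independent.

For $j>i$, nodes are entered at a bounded rate. The probability that the path contains a level-$j$ node with barrier above $E$ is thus at most $C\,\mathbb E[\zeta_j;\varepsilon>E]$. This tends to zero as $E\to\infty$, uniformly in $t$. These deeper barriers are therefore $O_P(1)$, and their nodes are deleted in a time $O_P(1)$ at any fixed positive temperature.

***Writing.*** Apply these results from the root, with $T=T_0$, $i=l$, and $t=t_H$. With probability tending to 1 the path reaches level $l$, and that node has $e^{\varepsilon/T_0}=O_P(t_H)$. The constant $w$ in Eq. 4 is the corresponding value of $w_a$ for saddles. We need three more facts about the path at field removal.

(*a*) Its rates satisfy $k_j(T_0)=O_P(t_H^{-\alpha_{j+1}})$ for $j\le l$.

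To see this, note that all these nodes have age at least $\eta t_H$, except with a limiting probability that vanishes as $\eta\to0$. By Eq. S5, $\mathbb P(\zeta_j>s\mid k,a)\le2\psi_j(1/s)/k\le Cs^{-\alpha_{j+1}}/k$. Also, $\mathbb E[1/k;k>K]\le CK^{x_j-1}$. By Eq. S8, the probability that some level-$j$ node entered by time $t_H$ has $k>K$ and lifetime above $\eta t_H$ is at most

$$C\,t_H^{\alpha_j}\,(\eta t_H)^{-\alpha_{j+1}}K^{x_j-1}.$$

For $K=Rt_H^{-\alpha_{j+1}}$ this equals $C\eta^{-\alpha_{j+1}}R^{x_j-1}$, which vanishes as $R\to\infty$.

(*b*) At $T_0$, a walker placed at any node of this path returns to the root in a time $O_P(t_H)$.

Returns to the root form a renewal process with tail exponent $\alpha_1<1$. The Dynkin–Lamperti theorem gives the claim for the node actually occupied. That walker must pass through every ancestor, so the return time from an ancestor is stochastically smaller.

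(*c*) Let $\ell_j$ be the time spent at the level-$j$ node, and put $A_j=k_j\ell_j$, with $A_j=0$ if there is no such node. By Eq. S2, $\bar m_j=H\sigma_j^2A_j/T_0$. The variables $A_j$ are uniformly integrable. For $j\le l$, their mean given the history other than $k_j$ tends to $T_0/T_j$ in probability.

Indeed, under this conditioning $k_j$ has density proportional to $k^{x_j-1}e^{-k\ell_j}$ on $(0,\nu)$. Thus $A_j$ is a $\text{Gamma}(x_j)$ variable conditioned to lie below $\nu\ell_j$, which gives uniform integrability. For $j\le l$, fact (*a*) gives $k_j\to0$. With this conditional density, that requires $\ell_j\to\infty$ in probability, so the conditional mean tends to $x_j=T_0/T_j$.

Without a stop, fact (*b*) and $t_r\gg t_H$ show that every written node is deleted with probability tending to 1. Uniform integrability then gives $M(0)/H\to0$.

***The cold stop.*** Put $\theta=T_w/T_0$ and $x=T_w/T_{l+1}$. Then $t_w=ut_H^{b/\theta}$ and $bx<1$. The written nodes deeper than level $l$ are deleted in a time $O_P(1)$.

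If the level-$l$ node is a saddle, call it $v^*$. If it is a dead end, it is deleted in a time $O_P(t_H^{1/\theta})$, which is negligible compared with $t_w$. In that case call its parent $v^*$. If this parent is the root, no written moment remains.

Otherwise $v^*$ survives the stop with probability tending to 1. To prove this, forbid its deletion, and multiply its upward rate at $T_w$ by the time spent at it. The rate is $\nu[k(T_0)/\nu]^{1/\theta}$, which is bounded by fact (*a*). The time is bounded using Eq. S8 at $T_w$, where $i=l+1$. At level $l$ and at level $l-1$, respectively, the product is

$$O_P\big(t_H^{(bx-1)/\theta}\big)\qquad\text{and}\qquad O_P\big(t_H^{(T_0/T_l)(bx-1/\theta)}\big).$$

Both tend to zero.

The results on the aged state therefore apply beneath $v^*$, with $T=T_w$ and $i=l+1$. At the end of the stop, the path contains a level-$(l+1)$ node $c$ with $t_we^{-\varepsilon_c/T_w}/h_a(T_w)\Rightarrow G/B$. All deeper barriers are $O_P(1)$.

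***The readout.*** At $T_0$ the walker reaches $c$ in a time $O_P(1)$. By Eq. S6, the remaining lifetime of $c$ is asymptotically exponential with mean $h_a(T_0)e^{\varepsilon_c/T_0}$. Since $t_w^\theta=u^\theta t_r$, the probability that $c$ survives the readout tends to

$$F(u)=\sum_aw_a\ \mathbb E\exp\left[-\frac{1}{h_a(T_0)}\left(\frac{h_a(T_w)\,G}{u\,B}\right)^{\theta}\right]. \tag{S10}$$

Here $h_a$ and $w_a\propto p_ah_a(T_w)^x$ refer to level $l+1$. The variables $G\sim\text{Gamma}(x)$ and $B\sim\text{Beta}(1-x,x)$ are independent.

If $c$ survives, so do $v^*$ and its ancestors. If $c$ is deleted, the rest of the path is deleted in a further time negligible compared with $t_r$. When $v^*$ is at level $l$, this is fact (*b*). When it is at level $l-1$, one new level-$l$ node intervenes. By Eq. S8, the barrier of that node exceeds $E$ with probability at most $Ct_w^{xT_w/T_l}e^{-E/T_l}$. Its mean lifetime at $T_0$ is therefore $O_P(t_w^{x\theta})=O_P(t_r^x)$, and after its deletion fact (*b*) applies. The limiting deletion time of $c$, in units of $t_r$, has no atom at 1, so these short delays do not affect the limit.

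The conditional survival probability $\Phi_j$ of the written level-$j$ node consequently converges in probability. Its limit is $F(u)$ for $j<l$, is $F(u)\,\mathbf 1\{\text{saddle}\}$ for $j=l$, and is 0 for $j>l$. Inserting these limits in Eq. S1 and using fact (*c*) proves Eq. 4.

Eq. S10 shows that $F$ increases from 0 to 1. The density of $G/B$ is $y^{x-1}\mathbb E[B^xe^{-yB}]/\Gamma(x)$. Substituting $y=us$ and using monotone convergence gives

$$\lim_{u\to0}\frac{F(u)}{u^x}=\frac{\mathbb E[B^x]\,\Gamma(x/\theta)}{\theta\,\Gamma(x)}\sum_aw_a\,\frac{h_a(T_0)^{x/\theta}}{h_a(T_w)^x}.$$

This limit is positive and finite, which proves Eq. 5.
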